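\documentclass[a4paper,parskip=half*]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
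\DeclarePairedDelimiter\gen{\langle}{\rangle}
\setenumerate[1]{label={(\roman*)}}

\begin{document}

\title{Uniform bounds for locally finite Moufang twin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the nilpotency class of the unipotent horocyclic group of a locally finite Moufang twin tree with abelian root groups is bounded by an absolute constant. If the root groups are solvable, then its derived length is bounded by an absolute constant.
\end{abstract}

\section{Introduction}

Twin trees were introduced by Ronan and Tits \cite{RT94}. The basic examples come from Kac-Moody groups of rank 2 and satisfy the Moufang condition. Locally finite Moufang twin trees give rise to non-uniform lattices in products of two trees \cite{Re99}, and many of these lattices are virtually simple \cite{CR12}.

By a construction of Tits \cite{Ti89}, a Moufang twin tree is assembled from two Moufang sets, a torus and its \emph{unipotent horocyclic group} $X$. The group $X$ is generated by the root groups $U_n$, $n\in\ZZ$, belonging to one end of an apartment. Since the finite Moufang sets are known, $X$ is the main unknown in the locally finite case. There are uncountably many possibilities already for valency 3 \cite{Ti96}, so one looks for structural restrictions on $X$.

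Grüninger, Horn and Mühlherr \cite{GHM16} proved that $X$ is nilpotent of class at most 2 if all root groups have the same prime order. Parr \cite{Pa21} extended this to a class of twin trees that includes those whose Moufang sets are projective lines over fields of characteristic different from 2 (we rely on the account in \cite{Bi24}). Glöckner and Willis \cite{GW21} proved that locally pro-$p$ contraction groups are nilpotent (see also \cite{Be24}), and they point out that this gives another proof of the theorem of \cite{GHM16}. Their induction bounds the nilpotency class by the length of a composition series.

A bound in terms of composition length cannot be uniform for twin trees. For every prime power $q$, the affine line over $\FF_q$ is a Moufang set whose root groups are cyclic of order $q-1$, and these have arbitrarily long invariant series. Our main result is that there is nevertheless a bound which does not depend on the valencies.

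\begin{mainthm}\label{thm:A}
There is an absolute constant $c$ such that the unipotent horocyclic group $X$ of every locally finite Moufang twin tree has the following properties.
\begin{enumerate}
\item If the root groups are abelian, then $X$ is nilpotent of class at most $c$.
\item If the root groups are nilpotent of class at most $k$, then $X$ is nilpotent of class at most $ck$.
\item The group $X$ has a solvable normal subgroup of derived length at most $c$ whose quotient is a restricted direct product of copies of $\Alt(5)$. This quotient is trivial if the root groups are solvable, in particular if no valency equals $11^2$, $29^2$ or $59^2$.
\end{enumerate}
\end{mainthm}

The bound 2 of \cite{GHM16} fails in this generality, even for regular trees.

\begin{mainthm}\label{thm:B}
There is a Moufang twin tree of valency $9$ with cyclic root groups whose unipotent horocyclic group is not metabelian, and hence has class at least $4$.
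\end{mainthm}

Theorem~\ref{thm:A} is deduced in Section~\ref{sec:main} from a statement about abstract groups, Theorem~\ref{thm:main}. We add two remarks.
\begin{enumerate}
\item As $X$ contains the root groups, Theorem~\ref{thm:A}(ii) determines the class of $X$ up to a constant factor. We do not determine the best value of $c$. The proof is effective, but gives a large number. For regular trees with cyclic root groups and for large primes $p$, the $p$-part of $X$ has class at most 5 (Remark~\ref{rem:five}).
\item Nilpotency itself (Proposition~\ref{prop:nilp}) is the counterpart of the theorem of Glöckner and Willis and is only a preliminary step. To obtain a uniform bound, we show that bounded powers of root elements generate a powerful group. We bound its class by means of Lie rings over $\ZZ/p^k\ZZ$, and then return to $X$ by a form of Hensel's lemma.
\end{enumerate}

\paragraph{Some conventions.}
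\begin{itemize}
\item We have $0\in\NN$, and $\ZZ_p$ is the ring of $p$-adic integers.
\item We write $\gamma_j(G)$ for the terms of the lower central series, $G^q$ for the subgroup generated by the $q$-th powers, and $[A,{}_jB]$ for $[A,B,\dots,B]$ with $j$ copies of $B$.
\item For subgroups $A,B$ we write $A\lesssim B$ if $|A:A\cap B|$ is finite. This relation is transitive.
\end{itemize}

\section{Moufang twin trees and RGD-systems}

We use RGD-systems $(G,(U_\alpha)_{\alpha\in\Phi},H)$ of type $\tilde A_1$ as in \cite[Section 2]{GHM16}. Thus $\Phi=\ZZ\times\{\pm1\}$, the simple roots are $\alpha_0=(0,1)$ and $\alpha_1=(1,-1)$, and the simple reflections are $(n,\epsilon)\mapsto(2i-n,-\epsilon)$ for $i=0,1$. Every Moufang twin tree comes from an RGD-system. Conversely, every RGD-system yields a Moufang twin tree with valencies $|U_{\alpha_0}|+1$ and $|U_{\alpha_1}|+1$; see \cite[Proposition 8.22, Theorem 8.81]{AB08}. The unipotent horocyclic group is $X=\gen{U_n\mid n\in\ZZ}$, where $U_n:=U_{(n,1)}$.

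If $H$ acts on a finite group $U$, then $\len(U)$ denotes the composition length of $U$ as a group with operators in $H$.

\begin{lemma}\label{lem:root}
If $U=U_n$ is finite, then one of the following holds.
\begin{enumerate}
\item $U$ has prime power order and $\len(U)\le3$.
\item $U$ is metacyclic.
\item $U$ is the direct product of $\SL_2(3)$, the binary octahedral group or $\SL_2(5)$ with a cyclic group of coprime order. The factor $\SL_2(5)$ occurs only if $|U|+1\in\{11^2,29^2,59^2\}$.
\end{enumerate}
In cases (ii) and (iii), the Sylow subgroups of $U$ are cyclic or generalized quaternion.
\end{lemma}

\begin{proof}
The group $U$ is a root group of a finite Moufang set, and $H$ induces at least the Hua group on it. By \cite{HKS72,Shu72}, either the little projective group is sharply 2-transitive, or the Moufang set is the proper Moufang set of one of $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$, ${}^2G_2(q)$. In the latter four cases the usual central series of $U$ has 1, 2, 2 and 3 factors respectively, and the torus is irreducible on each of them. In the former case $U$ is the multiplicative group of a finite near-field. It is therefore a Frobenius complement, which gives the last assertion, and (ii) or (iii) holds by \cite{Za35}.
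\end{proof}

\section{The main result}\label{sec:main}

We extend the $\ZZ$-systems of \cite{GHM16} to arbitrary finite root groups.

\begin{defn}
A \emph{$\ZZ$-system} consists of a group $X$, finite subgroups $U_n$ ($n\in\ZZ$) which generate $X$, a subgroup $H\le\Aut(X)$ and an automorphism $t$ of $X$. Writing $X_{n,m}:=\gen{U_i\mid n\le i\le m}$, we require the following.
\begin{enumerate}[label=(ZS\arabic*),leftmargin=*]
\item The product map $U_n\times\dots\times U_m\to X_{n,m}$ is bijective for $n\le m$.
\item $[U_n,U_m]\le X_{n+1,m-1}$ for $n<m$.
\item $H$ stabilizes each $U_n$, and $t$ normalizes $H$ and satisfies $t(U_n)=U_{n+2}$.
\end{enumerate}
The \emph{root groups} $U_n$ may be trivial. For a prime $p$ and $d,e\in\NN$, the system has \emph{type $(p,d,e)$} if each $U_n$ is a $p$-group with an $H$-invariant cyclic normal subgroup $C_n$ such that
\[ t(C_n)=C_{n+2},\qquad \len(U_n/C_n)\le d,\qquad [C_n,U_n]^{p^e}=1. \]
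\end{defn}

There is no condition on the order of $C_n$. The unipotent horocyclic group of a locally finite Moufang twin tree is a $\ZZ$-system, by the RGD-axioms and \cite[Lemma 3.1]{GHM16}; here $t$ is conjugation by a product of lifts of the two simple reflections. The following theorem is proved in Section~\ref{sec:final}.

\begin{thm}\label{thm:main}
For every $d\in\NN$ there is an integer $c(d)$ such that every $\ZZ$-system $X$ of type $(p,d,e)$, with $p$ and $e$ arbitrary, has the following properties.
\begin{enumerate}
\item $\gamma_{c(d)}(X)$ is nilpotent of class at most $294$.
\item $X$ is nilpotent of class at most $c(d)(e+1)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In any $\ZZ$-system, $X_{n+1,m}$ and $X_{n,m-1}$ are normal in $X_{n,m}$. So $U_i$ is subnormal in $X_{n,m}$ for $n\le i\le m$, and $O_p(U_i)\le O_p(X_{n,m})$. On the other hand, the image of $O_p(X_{n,m})\cap X_{i,m}$ in $X_{i,m}/X_{i+1,m}\cong U_i$ lies in $O_p(U_i)$. Thus $O_p(X_{n,m})=O_p(U_n)\cdots O_p(U_m)$. It follows that $\prod_nO_p(U_n)$ is a normal subgroup of $X$ and is itself a $\ZZ$-system. The direct product of these subgroups over all $p$ is $F_1:=\prod_nF(U_n)$, where $F$ denotes the Fitting subgroup. The quotient $X/F_1$ is a $\ZZ$-system with root groups $U_n/F(U_n)$. Repeating the construction gives normal subgroups $1=F_0\le F_1\le F_2\le F_3$.

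Now let $X$ come from a locally finite Moufang twin tree. By Lemma~\ref{lem:root}, every root group of the $p$-part of $F_i/F_{i-1}$ is cyclic, or has length at most 3, or is generalized quaternion of some class $k\ge3$. In the last case it has a characteristic cyclic subgroup of index 2, and its derived subgroup has order $2^{k-1}$. So this $p$-part has type $(p,3,e)$ for some $e$.

If the root groups of $X$ are nilpotent of class at most $k$, then $X=F_1$ and we can take $e=k-1$. Hence Theorem~\ref{thm:main}(ii) gives (i) and (ii). In general, Theorem~\ref{thm:main}(i) bounds the derived length of $F_3$. The root groups of $X/F_3$ are trivial, except that a factor $\SL_2(5)$ leaves a group $\Alt(5)$. Distinct subnormal non-abelian simple subgroups of a finite group commute, so (iii) follows.
\end{proof}

\begin{example}\label{ex}
Let $Q$ be the abelian group with generators $u_i,v_i$ ($i\in\ZZ$) and relations $8v_i=0$, $8u_i=4v_i$. Define an automorphism $\alpha$ of order 8 by $\alpha u_i=u_i+v_i$ and $\alpha v_i=v_i$. In $G_0:=Q\rtimes\gen\alpha$ put
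\[ x_{2i}:=u_i\alpha,\qquad x_{2i+1}:=v_{i+1}-v_i. \]
We have $x_{2i}^k=(ku_i+\binom k2v_i)\alpha^k$, the elements $x_{2i+1}$ are central, and $[x_{2i},x_{2j}]=v_j-v_i$. Hence the groups $U_n:=\gen{x_n}$ have order 8 and form a $\ZZ$-system, with $H=1$ and with $t$ induced by $i\mapsto i+1$. Let $W_{n,m}$ be the subgroup of $G_0$ generated by $x_n,\dots,x_m$.

We now change the multiplication. The elements $z_i:=4u_i+2v_i$ have order 2 and are fixed by $\alpha^2$. Let $\lambda_i\colon Q\to\FF_2$ be the coefficient of $v_i$ modulo 2, and put
\[ \beta_0(x,y):=\sum_i\lambda_{i-1}(x)\lambda_{i+2}(y)(z_i+z_{i+1}),\qquad
\beta(x,y):=\beta_0(x,y)+\alpha\beta_0(\alpha x,\alpha y). \]
The map $\beta$ is biadditive and commutes with $\alpha$ and $t$. It has values in $2Q$ and vanishes if one argument lies in $2Q$. So $x*y:=x+y+\beta(x,y)$ is a group law, and $G_1:=(Q,*)\rtimes\gen\alpha$ is a group with the same underlying set as $G_0$.

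In $G_0$ we have $\alpha(z_i+z_{i+1})=x_{2i}^4x_{2i+2}^4$ and $(1+\alpha)(z_i+z_{i+1})=x_{2i+1}^4$. The $i$-th summand of $\beta$ contributes to a product of two elements of $W_{n,m}$ only if $n\le2i-1$ and $2i+3\le m$. Therefore the two multiplications on $W_{n,m}$ differ by a factor in $W_{n+1,m-1}$. It follows that $W_{n,m}$ is a subgroup of $G_1$, and that for $n<m$ the projection $W_{n,m}\to U_n\times U_m$ is still a homomorphism with kernel $W_{n+1,m-1}$. Thus the $U_n$ generate a $\ZZ$-system $X\le G_1$. Its derived subgroup contains all $x_{2i+1}=[x_{2i},x_{2i+2}]$, and
\[ [x_{-1},x_3]=\beta(x_{-1},x_3)-\beta(x_3,x_{-1})=(1+\alpha)(z_0+z_1)=x_1^4\neq1. \]
So $X$ is not metabelian.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We realize the system $X$ of Example~\ref{ex} by the method of \cite{Ti89}, with trivial torus. Identify $t$ with the element $s_1s_0$ of the infinite dihedral group $\gen{s_0,s_1}$. By induction from $\gen t$, this group acts on the disjoint union of $X$ and a copy $s_0(X)$. Put $U_{(n,1)}:=U_n$ and $U_{(n,-1)}:=s_0(U_{-n})$, so that $s_i(U_{(n,\epsilon)})=U_{(2i-n,-\epsilon)}$. Let
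\[ E_0:=\gen{U_{(n,1)}\mid n\le0},\qquad E_1:=\gen{U_{(n,-1)}\mid n\ge1},\qquad D_i:=s_i(E_{1-i}). \]
Then $E_i=U_{\alpha_i}\ltimes D_i$.

Let $U^+$ and $U^-$ be the stabilizers of two points in $L:=\mathrm{AGL}_1(9)$, and let $s$ be the unique element exchanging these points. Then $s^2=1$ and $s\in U^-uU^-$ for all $1\ne u\in U^+$. Identify $U^+$ with $U_{\alpha_i}$ and form $P_i:=L*_{U^+}E_i$. This is the semidirect product of $L$ with the free product of the nine $L$-conjugates of $D_i$, and $U^+$ permutes eight of them regularly. So $E_i$ and $sD_is$ generate their free product, which meets $L$ in $U^+$. Identifying $sxs$ with $s_i(x)$ for $x\in D_i$, we embed $B:=E_0*E_1$ into $P_i$.

Put $G:=P_0*_BP_1$, and let $s_i$ act on $G$ as conjugation by $s\in P_i$. This agrees with the given action on $D_i$ and on $E_{1-i}$. Hence the inclusion $E_0\to G$ commutes with $t^{-1}$. It therefore extends to $\gen{s_0,s_1}$-equivariant embeddings of $X=\bigcup_kt^k(E_0)$ and of $s_0(X)$, the second of which restricts to the inclusion of $E_1$. The group $U_{-\alpha_i}$ becomes the subgroup $U^-$ of $P_i$, so it is not contained in the group $B$ generated by the positive root groups. The other axioms hold by construction. Thus $(G,(U_\alpha),1)$ is an RGD-system with unipotent horocyclic group $X$.
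\end{proof}

\section{Invariant subgroups}

From now on $X$ is a $\ZZ$-system of type $(p,d,e)$, and $T:=\gen{H,t}$. \emph{Invariant} means $T$-invariant. We allow infinite indices in $X_{n,m}$. For an invariant subgroup $Y$ put $Y_{n,m}:=Y\cap X_{n,m}$, and let $\gr_nY$ be the image of $Y_{n,\infty}$ in $X_{n,\infty}/X_{n+1,\infty}\cong U_n$. The \emph{length} of $Y$ is
\[ \ell(Y):=\len(\gr_0Y)+\len(\gr_1Y). \]
A \emph{section} is a quotient $Y/W$ of invariant subgroups $W\unlhd Y$, and $\ell(Y/W):=\ell(Y)-\ell(W)$.

\begin{lemma}\label{lem:length}
Let $W\le Y$ be invariant subgroups.
\begin{enumerate}
\item For every sufficiently large $r$ and all $m\ge n+r$ we have
$Y_{n,m}=Y_{n,n+r}Y_{n+1,n+1+r}\cdots Y_{m-r,m}$.
\item We have $\ell(W)\le\ell(Y)$, with equality if and only if $|Y:W|$ is finite. In particular, finite invariant subgroups are trivial.
\item The length of an abelian section $V$ depends only on the $T$-module $V$. If $V$ is generated as a $T$-module by a finite $H$-submodule $F$, then $\ell(V)\le\len(F)$.
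\end{enumerate}
\end{lemma}

\begin{proof}
For large $r$, the group $Y_{n,n+r}$ maps onto $\gr_nY$ for $n=0,1$, and hence for all $n$. Then $Y_{n,m}=Y_{n,n+r}Y_{n+1,m}$ and $Y_{n,m}/Y_{n+1,m}\cong\gr_nY$ for $m\ge n+r$. This proves (i). It also shows that the indices $|Y_{n,m}:W_{n,m}|$ are bounded if and only if $\gr_nW=\gr_nY$ for all $n$, which gives (ii).

Let $V=Y/W$, and let $F$ be the image of $Y_{0,r+1}$. Then $F+tF+\dots+t^NF$ is the image of $Y_{0,2N+r+1}$, so
\[ \ell(V)=\lim_{N\to\infty}\tfrac1N\len(F+tF+\dots+t^NF). \]
Of two finite $H$-submodules generating $V$, each lies in a finite sum of shifts of the other. So they give the same limit, and (iii) follows.
\end{proof}

In particular, length does not increase under $T$-epimorphisms of abelian sections.

We call an invariant subgroup $S$ \emph{standard} if $S=\prod_n(S\cap U_n)$. Removing leading factors one at a time shows that this holds as soon as $\gr_nS\le S$ for all $n$.

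\begin{lemma}\label{lem:sat}
If $S$ is standard, $Y$ is invariant and $Y\lesssim S$, then $Y\le S$.
\end{lemma}

\begin{proof}
Let $y\in Y$. As $t$ permutes the finite set $Y/(Y\cap S)$, we have $y^{-1}t^k(y)\in S$ for arbitrarily large $k$. For large $k$, the normal form (ZS1) of this element is that of $y^{-1}$ followed by that of $t^k(y)$. So all factors of $y^{-1}$ lie in $S$.
\end{proof}

\section{Nilpotency}

The arguments of this section exploit that $\log|X_{n,m}|$ grows only linearly in $m-n$. The first lemma extends the theorem on infinite abelianization in \cite[Section 8]{GHM16}.

\begin{lemma}\label{lem:abel}
If $Y\neq1$ is invariant, then $Y/Y'$ is infinite.
\end{lemma}

\begin{proof}
Otherwise $Y=FY'$ for some $F=Y_{n,m}$, and then $Y=F\gamma_j(Y)$ for all $j$. Choose $j$ with $\gamma_j(F)=1$. Then $P:=\gamma_j(Y)$ satisfies $P=[P,Y]$ and $Y=FP$. The group $P$ is generated by the shifts of a finite subgroup $Q$, and $[Q,{}_kF]=1$ for some $k$, since $\gen{Q,F}$ is a finite $p$-group. As $Y$ acts on $P/P'$ through $F$, we get $[Q,{}_kY]\le P'$. Shifting gives $[P,{}_kY]\le P'$, so $P=P'$.

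By Lemma~\ref{lem:length}(i) there are now $r$ and $s$ with $P_{n,m}\le(P_{n-s,m+s})'$ for all $m\ge n+r$. If $P\ne1$, we may assume $P_{0,r}\ne1$. Then the $N$-th derived subgroup of $P_{-Ns,r+Ns}$ is non-trivial. So this $p$-group has class at least $2^N$ and order at least $p^{2^N}$, which is impossible for large $N$. Hence $P=1$ and $Y=F$ is finite, a contradiction.
\end{proof}

\begin{prop}\label{prop:nilp}
The group $X$ is nilpotent and has finite exponent.
\end{prop}

\begin{proof}
Invariant subgroups are generated by elements of bounded order, so nilpotent sections have finite exponent. We show by induction on $\ell(Y)$ that every invariant subgroup $Y$ is nilpotent. By Lemma~\ref{lem:abel} we may assume that $Y'$ is nilpotent. By Hall's criterion \cite[5.2.10]{Ro96} it suffices to show that $Y/Y''$ is nilpotent. This holds if the abelian group $E:=Y/Y'$, of exponent $q$ say, acts nilpotently on $V:=Y'/Y''(Y')^p$.

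Let $I$ be the augmentation ideal of $\FF_pE$. The lengths $\ell(I^jV)$ stabilize. Replacing $V$ by some $I^jV$, we may assume that $V/I^2V$ is finite. A subgroup of finite index in $E$ acts trivially on this quotient. Hence $IV=JV+I^2V$ for a finitely generated ideal $J\subseteq I$. As $\FF_pE$ is commutative, $J$ is nilpotent and $I^jV=J^jV+I^{j+1}V$ for all $j$. So $P:=I^jV$ satisfies $P=IP$ for some $j$. We must show that $P=0$.

Suppose not. Let $P_{n,m}$ be the set of elements of $P$ with a representative in $X_{n,m}$. As in the preceding proof, we find $r$ and $s$ such that for every $N$ some $v\in P_{-Ns,r+Ns}$ is not annihilated by the $N$-th power of the augmentation ideal of $Y_{-Ns,r+Ns}$. Let $g_1,\dots,g_k$ generate the image of this group in $E$, and put $z_i:=g_i-1$, so that $z_i^q=0$. Let $z^\nu$ be the largest monomial, in the degree-lexicographic order, with $z^\nu v\ne0$. Its degree is at least $N$, so it has at least $2^{N/q}$ divisors $z^\mu$. The corresponding vectors $z^\mu v$ are linearly independent: if $\mu$ is the smallest exponent in a relation, then multiplication by $z^{\nu-\mu}$ yields $z^\nu v=0$. But they lie in $P_{-Ns,r+Ns}$, which has dimension $O(N)$. This is a contradiction.
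\end{proof}

\begin{lemma}\label{lem:finite}
Let $\lie=\bigoplus_{j\ge1}\lie_j$ be a graded Lie ring generated by $\lie_1$. If $\lie_j$ is finite, then so is $\lie_{j+1}$.
\end{lemma}

\begin{proof}
The group $\lie_j$ is spanned by brackets of elements of a finite set $\Sigma\subseteq\lie_1$. By the Jacobi identity, $[\lie_1,\lie_j]\subseteq\sum_{x\in\Sigma}[\lie_j,x]$.
\end{proof}

\begin{cor}\label{cor:lcs}
If $W\unlhd X$ is invariant and $\ell(X/W)\le m$, then $\gamma_{m+1}(X)\lesssim W$. If $\ell(\gamma_j(X))\le m$, then $\gamma_{j+m}(X)=1$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:finite} to the graded Lie ring of the nilpotent group $X/W$. It shows that $\ell(\gamma_j(X/W))$ decreases strictly with $j$ until it reaches 0. For the second assertion take $W=1$.
\end{proof}

\section{Powerful subsystems}

A number is called \emph{bounded} if it is bounded in terms of $d$ alone. Choose generators $c_n$ of $C_n$ with $t(c_n)=c_{n+2}$, and let $|C_n|=p^{k_n}$. After shifting the indices we may assume $k_0\ge k_1$. For $j\in\NN$ put
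\[ S_j:=\gen{c_n^{p^j}\mid n\in\ZZ},\qquad \kappa(j):=\max(k_0-j,0)+\max(k_1-j,0), \]
and let $N_j$ be the normal closure of $S_j$ in $X$. These subgroups are invariant, and
\begin{equation}\label{eq:colength}
\ell(S_j)\ge\kappa(j)\ge\ell(X)-2j-2d.
\end{equation}
We use the Hall--Petrescu formula \cite[Appendix A]{DDMS}:
\[ x^qy^q=(xy)^q\prod_{r=2}^qw_r^{\binom qr}\quad\text{with } w_r\in\gamma_r(\gen{x,y}). \]
Recall that $\binom{p^j}r$ has $p$-adic valuation $j-v_p(r)$ for $1\le r\le p^j$.

\begin{lemma}\label{lem:almost}
If $2^{j-f}\ge2(j+f+d)$, where $f\geq1$, then $N_j'\lesssim N_j^{p^f}$.
\end{lemma}

\begin{proof}
Put $W:=N_j^{p^f}$ and $m:=2(j+f+d)$. As $S_{j+f}\le W$, we have $\gamma_{m+1}(X)\lesssim W$ by \eqref{eq:colength} and Corollary~\ref{cor:lcs}. It therefore suffices to show that the image $M$ of $N_j$ in $X/W\gamma_{m+1}(X)$ is abelian. Let $g$ lie in this quotient, and let $u\in M$ and $q:=p^j$. The exponent of $M$ divides $\binom qr$ for $1\le r\le m$. So the Hall--Petrescu formula gives $(g^q)^u=(g[g,u])^q=g^q$. Since $M$ is generated by $q$-th powers, it is abelian.
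\end{proof}

Let $D_n(Y)=\prod_{ip^k\ge n}\gamma_i(Y)^{p^k}$ be the dimension subgroups of a group $Y$, and put $Y_{(i)}:=D_{p^i}(Y)$. Commutators and $p$-th powers make $\bigoplus_nD_n(Y)/D_{n+1}(Y)$ a restricted Lie algebra which is generated in degree 1; see \cite[Chapters 11 and 12]{DDMS}.

\begin{lemma}\label{lem:zass}
Let $Y$ be invariant with $Y'\lesssim Y^{p^2}$. Then there are abelian sections $A_i$, $i\in\NN$, where $A_i$ is a quotient of $D_{p^i}(Y)/D_{p^i+1}(Y)$, such that the following hold.
\begin{enumerate}
\item Taking $p$-th powers induces $T$-epimorphisms $A_i\to A_{i+1}$.
\item For every invariant $S\le Y$ we have $\ell(S)=\sum_i\ell(A_i(S))$, where $A_i(S)$ is the image of $S\cap Y_{(i)}$ in $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the restricted Lie algebra of $Y$, and let $\lie$ be the Lie subalgebra generated by $L_1$. By Proposition~\ref{prop:nilp}, $D_n(Y)=1$ for large $n$. Since $Y^{p^2}\le D_3(Y)$, the component $\lie_2$ is finite. By Lemma~\ref{lem:finite}, so is $[L,L]=\bigoplus_{j\ge2}\lie_j$. The homogeneous elements of $[L,L]$ and their iterated $p$-th powers therefore span a finite restricted ideal $I$. The algebra $L/I$ is abelian, so its $p$-map is additive and its only non-zero components are among the $A_i:=(L/I)_{p^i}$. This gives (i). For (ii), note that the natural map from $(S\cap D_n(Y))/(S\cap D_{n+1}(Y))$ to $(L/I)_n$ has finite kernel, and use Lemma~\ref{lem:length}.
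\end{proof}

\begin{prop}\label{prop:powerful}
There are bounded $a,h\in\NN$ such that for all $j\ge a$ we have
\[ S_j=\prod_nC_n^{p^j},\qquad S_j'\le S_{j+2},\qquad N_{j+h}\le S_j. \]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:almost} there is a bounded $b$ such that Lemma~\ref{lem:zass} applies to $Y:=N_b$. Put $h:=2b+2d$. The numbers $\rho_i:=\ell(A_i)$ are non-increasing. They vanish for $b+i\ge k_0$, because $Y$ is generated by conjugates of the $c_n^{p^b}$. We claim that
\[ \ell(Y_{(i)})=\sum_{k\ge i}\rho_k\le\kappa(b+i)+h. \]
If $\rho_i\le1$, then the sum is at most $\max(k_0-b-i,0)$. If $\rho_i\ge2$, then it is at most $\ell(X)-2i$, and \eqref{eq:colength} applies. This proves the claim.

The subgroup $S:=S_{b+i}$ lies in $Y_{(i)}$ and has length at least $\kappa(b+i)$. So the numbers $\ell(A_k/A_k(S))$, $k\ge i$, have sum at most $h$. They are non-increasing by Lemma~\ref{lem:zass}(i), and hence vanish for $k\ge i+h$. Thus $Y_{(i+h)}\lesssim S_{b+i}$. Since $N_{b+i}\le Y_{(i)}$ and $Y_{(i)}^p\le Y_{(i+1)}$ for all $i$, we obtain
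\[ N_{j+h}\lesssim S_j\qquad\text{and}\qquad N_j^{p^{h+2}}\lesssim S_{j+2}\qquad\text{for all } j\ge b. \]

By Lemma~\ref{lem:almost} with $f=h+2$, there is a bounded $a\ge b$ such that $S_j'\le N_j'\lesssim S_{j+2}\le S_j^{p^2}$ for all $j\ge a$. So Lemma~\ref{lem:zass} applies to $S_j$. The $i$-th section which it provides is generated, as a $T$-module, by the images of $C_0^{p^{j+i}}$ and $C_1^{p^{j+i}}$, and these have order at most $p$. Lemma~\ref{lem:length}(iii) gives $\ell(S_j)\le\kappa(j)$. Therefore $\gr_nS_j=C_n^{p^j}$ for all $n$, which proves the first assertion. The other two now follow from Lemma~\ref{lem:sat}.
\end{proof}

\section{Lie rings}

This section is the core of the proof.

\begin{defn}
A \emph{Lie $\ZZ$-system over $\ZZ/p^k\ZZ$} is a Lie ring which is a free $\ZZ/p^k\ZZ$-module with basis $(x_n)_{n\in\ZZ}$, such that $t\colon x_n\mapsto x_{n+2}$ is an automorphism and $[x_n,x_m]\in\gen{x_i\mid n<i<m}$ for $n<m$.
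\end{defn}

\begin{thm}\label{thm:lie}
Every Lie $\ZZ$-system over $\ZZ/p^k\ZZ$ is nilpotent of class at most $5$.
\end{thm}

We begin with a linear version of the lower cutoff argument of \cite[Section 5]{GHM16}.

\begin{lemma}\label{lem:cut}
Let $t$ act on a vector space with basis $(y_j)_{j\in\ZZ}$ by $ty_j=y_{j+1}$. Let $D\ne0$ be an endomorphism with
\[ Dy_j\in\gen{y_i\mid j<i\le0}\quad(j\le0),\qquad Dy_j\in\gen{y_i\mid 1\le i<j}\quad(j\ge1). \]
Let $\delta\in\NN$ be minimal such that $Dy_{-\delta}\ne0$ or $Dy_{1+\delta}\ne0$. Then there is $s$ with $1\le s\le\delta$ such that $D$ does not commute with $D_s:=t^sDt^{-s}$.
\end{lemma}

\begin{proof}
By the symmetry $j\mapsto1-j$ we may assume $Dy_{-\delta}\neq0$. Let $y_{s-\delta}$ be the basis vector of least index which occurs in $Dy_{-\delta}$. Then $1\le s\le\delta$. As $D_s$ kills $y_i$ for $s-\delta<i\le s+\delta$, the vector $D_sDy_{-\delta}$ is a non-zero multiple of $t^sDy_{-\delta}$. On the other hand, $D_sy_{-\delta}$ lies in $\gen{y_i\mid-\delta<i\le s}$, which is killed by $D$.
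\end{proof}

Lift the structure constants of the given Lie $\ZZ$-system to $\ZZ_p$. We obtain an alternating $t$-invariant bracket on $L:=\bigoplus_n\ZZ_px_n$ with the same condition on $[x_n,x_m]$, which satisfies the Jacobi identity modulo $p^k$. We must show that all brackets of six elements lie in $p^kL$. Suppose that the bracket is divisible by $p^s$. If $2s\ge k$, there is nothing to prove. Otherwise it suffices to treat the bracket divided by $p^s$, with $k-2s$ in place of $k$. So we may assume that $\bar L:=L/pL$ is not abelian.

We will improve a valuation on $V:=L\otimes\QQ_p$ step by step, in the spirit of Langton's semistable reduction \cite{La75}. Regard $V$ as a free module with basis $x_0,x_1$ over $\QQ_p[t^{\pm1}]$. For an element of this module or of this ring, let $v$ denote the least $p$-adic valuation of a coefficient. For $z\in V$ with $v(z)=0$ and for a rational number $\sigma\ge0$, put
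\[ w(u):=\min\bigl(v(u)+\sigma,\ v(\det(z,u))\bigr)\qquad(u\in V). \]
Then $v\le w\le v+\sigma$, and $w(fu)=v(f)+w(u)$ for $f\in\QQ_p[t^{\pm1}]$. We call $(z,\sigma)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
w([u,u'])\ge w(u)+w(u')+\sigma\qquad\text{for all }u,u'\in V.
\end{equation}
Every pair $(z,0)$ is admissible.

Fix an admissible pair. Put $\g_\gamma:=\{w\ge\gamma\}/\{w>\gamma\}$, and identify $\g_\gamma$ with $\g_{\gamma+1}$ by multiplication with $p$. Then $\g:=\bigoplus_{\gamma\in\QQ/\ZZ}\g_\gamma$ is a module over $R:=\FF_p[t^{\pm1}]$, and only $\g_0$ and $\g_\sigma$ can be non-zero. By \eqref{eq:adm} it carries an alternating bracket $\g_\gamma\times\g_{\gamma'}\to\g_{\gamma+\gamma'+\sigma}$, for which $t$ is an automorphism. Reduction modulo $p$ defines an $R$-linear map $\psi\colon\g_\sigma\to\bar L$. If $\sigma\notin\ZZ$, we extend $\psi$ by zero on $\g_0$.

\begin{lemma}\label{lem:reduction}
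Suppose $4\sigma<k$. Then there is a direct summand $B\subseteq\g_\sigma$ of rank $1$ of the $R$-module $\g$ such that $[\g,\g]\subseteq B$, $[\g,B]=0$ and $\psi$ is injective on $B$.
\end{lemma}

\begin{proof}
\emph{Step 1: two filtrations.}
The $R$-module $\g$ is torsion-free. It has rank at most 2, because independent elements lift to independent elements of $V$. It is finitely generated, because $\ZZ_p[t^{\pm1}]$ is noetherian. Let $\g_{\ge n}$ and $\g_{\le n}$ be the subspaces induced by $V_{\ge n}:=\gen{x_i\mid i\ge n}$ and $V_{\le n}:=\gen{x_i\mid i\le n}$. Then
\begin{equation}\label{eq:support}
[\g_{\ge n},\g_{\ge n}]\subseteq\g_{\ge n+1},\qquad[\g_{\le n},\g_{\le n}]\subseteq\g_{\le n-1}.
\end{equation}
The function $w$ attains its maximum on $x_n+V_{\ge n+1}$, and the class of a maximizing element spans a complement of $\g_{\ge n+1}$ in $\g_{\ge n}$. Hence $\g/\bigcap_n\g_{\ge n}$ has rank 2. So $\g$ is free of rank 2 and $\bigcap_n\g_{\ge n}=0$. The same applies to the other filtration. For $0\ne g\in\g$ let $\n(g)$ be maximal with $g\in\g_{\ge\n(g)}$, let $\m(g)$ be minimal with $g\in\g_{\le\m(g)}$, and put $\omega(g):=\m(g)-\n(g)$. As $\psi$ respects both filtrations, $\psi(g)\ne0$ implies $\omega(g)\ge0$.

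The determinant of an $R$-basis $g_1,g_2$ with respect to a fixed one is a scalar multiple of some $t^i$. Expanding the basis over $\FF_p(t)$ in two elements with $\n=0,1$ gives $\n(g_1)+\n(g_2)\le2i+O(1)$. Similarly $\m(g_1)+\m(g_2)\ge2i-O(1)$. So there is a basis for which $\omega(g_1)+\omega(g_2)$ is minimal; say $\omega(g_1)\le\omega(g_2)$. If $\n(g_1)\equiv\n(g_2)$ or $\m(g_1)\equiv\m(g_2)$ modulo 2, then subtracting a scalar multiple of a shift of $g_1$ from $g_2$ decreases $\omega(g_2)$. Hence both $\n$ and $\m$ are injective on the $\FF_p$-basis formed by the shifts of $g_1$ and $g_2$. (This is the Birkhoff--Grothendieck splitting.) It follows that $\g_{n,m}:=\g_{\ge n}\cap\g_{\le m}$ is spanned by the basis vectors which it contains. Here $n>m$ is allowed. In particular $\dim\g_{n,m}$ grows linearly in $m-n$, and $\g_{n,m}=0$ for $m-n<\omega(g_1)$.

If $\sigma=0$, then $\g=\bar L$ and $\psi$ is the identity. In this case $\g$ is a Lie algebra, $\psi([\g,\g])\neq0$, and $\g_{n,m}$ is nilpotent by induction, being the sum of the ideals $\g_{n+1,m}$ and $\g_{n,m-1}$ for $n<m$. Steps 2 and 3 prove these three properties for $\sigma>0$.

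\emph{Step 2: the Jacobi identity.}
Let $A:=\ker\psi$, and let $E$ be the image of $L$ in $\g_0$. Then $0\ne E\subseteq A$. If $g,g'\in E$ are the images of $u,u'\in L$, then $\psi([g,g'])$ is the image of $[u,u']$ in $\bar L$. So $\psi([E,E])\ne0$, and $A$ is a direct summand of rank 1. We claim that
\begin{equation}\label{eq:nondeg}
g\in A\ \text{ and }\ [g,E]\subseteq A\quad\text{imply}\quad g=0.
\end{equation}
These elements $g$ form an $R$-submodule of $A$. If it is non-zero, then it meets $E$ non-trivially. So there is $u\in L$ with $v(\det(z,u))=0$ which is central modulo $p$. By \eqref{eq:adm}, $z$ is central modulo $p$ as well. Then the centre of $\bar L$ has rank 2 and hence finite index. Thus $[\bar L,\bar L]$ is finite and $t$-invariant, so it vanishes. This contradiction proves \eqref{eq:nondeg}.

Let $J(u,u',u'')$ be the left hand side of the Jacobi identity. For $u\in L$ and non-zero $u',u''\in V$ we have
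\[ w(J(u,u',u''))\ge k+w(u')+w(u'')-2\sigma>w(u')+w(u'')+2\sigma. \]
So $\ad g$ is a derivation of $\g$ for $g\in E$. The elements $g$ with this property form a $t$-invariant subalgebra. It contains $E$ and $[E,E]$, so it has rank 2 and finite index. Therefore the values of $J$ on $\g$ span a finite $t$-invariant subspace, which must be zero. Thus $\g$ is a Lie algebra.

\emph{Step 3: all $\g_{n,m}$ are nilpotent.}
Let $\g_{n,m}$ be a counterexample with $m-n$ minimal. It is not the sum of its nilpotent ideals $\g_{n+1,m}$ and $\g_{n,m-1}$. So there is a basis vector $g$ with $\n(g)=n$ and $\m(g)=m$. As $\g_{n,m}$ is not abelian, $\g_{n+1,m-1}\ne0$. Hence $g$ is a shift of $g_2$, we have $\omega(g_1)<\omega(g_2)$, and $\g_{n+1,m-1}\subseteq Rg_1$.

We show that $Rg_1=A$. If $\omega(g_2)\le0$, then $\omega(g_1)<0$, so $g_1\in A$. If $\omega(g_2)>0$, then $E\subseteq\sum_i\g_{i,i}\subseteq Rg_1$. In both cases the two direct summands of rank 1 meet non-trivially, so they coincide.

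By \eqref{eq:support}, $\ad g$ maps $\g_{n',m'}$ into $\g_{n'+1,m'-1}$ whenever $n'\le n$ and $m'\ge m$. So there is a Fitting decomposition $\g=\g^0\oplus\g^1$, where $\ad g$ is locally nilpotent on $\g^0$ and bijective on $\g^1$, and we have $\g^1\subseteq\g_{n+1,m-1}\subseteq A$. Moreover $[\g^1,\g^0]\subseteq\g^1$ and $[\g^1,\g^1]\subseteq\g_{n+1,m-1}$. Thus $[\g^1,\g]\subseteq A$, and \eqref{eq:nondeg} gives $\g^1=0$. So $\g_{n,m}$ is spanned by the nilpotent ideal $\g_{n+1,m}$ and an $\ad$-nilpotent element. It is therefore nilpotent, a contradiction.

\emph{Step 4: the submodule $B$.}
Now let $\sigma\ge0$ again. The proofs of Lemma~\ref{lem:length}(i) and Lemma~\ref{lem:abel} apply word for word to the $t$-invariant subalgebras of $\g$, with the finite nilpotent algebras $\g_{n,m}$ in place of the groups $X_{n,m}$. Hence $[\g,\g]$ has infinite index, and so it has rank 1. Let $B=Ry$ be the direct summand of rank 1 which contains it. Since $[\g,\g]$ is graded and $\psi([\g,\g])\ne0$, we have $B\subseteq\g_\sigma$, and $\psi$ is injective on $B$. In particular $\n(y)\le\m(y)$. Put $y_j:=t^jy$.

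Suppose that $B$ is not abelian, and let $j>0$ be minimal with $[y_0,y_j]\ne0$. By \eqref{eq:support}, Lemma~\ref{lem:cut} applies to $D=\ad y_0$ on $B$, with $\delta\le j-1$. It gives $[y_0,y_s]\ne0$ for some $0<s<j$, a contradiction. So $B$ is abelian.

There are $\nu\in\ZZ$ and $x\in\g_{\nu,\nu}$ with $x\notin B$; one of the images of $x_0$ and $x_1$ in $\g_0$ will do. Shift $y$ so that $\n(y_0)\le\nu<\n(y_1)$. Then also $\nu<\m(y_1)$, and \eqref{eq:support} shows that $D=\ad x$ on $B$ satisfies the two inclusions of Lemma~\ref{lem:cut}. As $[x,t^sx]$ lies in the abelian algebra $B$, the map $D$ commutes with all $D_s$. Hence $D=0$.

The centralizer of $B$ now contains $B+Rx$, so it has finite index. For $g\in\g$ there is therefore $s>0$ with $[g,y]=[t^{is}g,y]$ for all $i\in\ZZ$. Letting $i\to\pm\infty$ and using \eqref{eq:support}, we find $[g,y]\in B\cap\g_{\n(y)+1,\m(y)-1}=0$. Thus $[\g,B]=0$.
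\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $(z,\sigma)$ be admissible with $\sigma\in\frac16\NN$ and $4\sigma<k$. We construct an admissible pair $(z',\sigma+\frac16)$.

Choose $z'$ with $w(z')=\sigma$ whose class lies in $B$. As $\psi$ is injective on $B$, we have $v(z')=0$. Moreover $v(\det(z,z'))\ge\sigma$. The identity
\[ \det(z,u)z'-\det(z',u)z=\det(z,z')u \]
shows that $(z',\sigma)$ defines the same function $w$ as $(z,\sigma)$. So we may assume $z=z'$. Choose $x\in\{x_0,x_1\}$ with $v(\det(z,x))=0$, and extend $v$ to $\QQ_p(t)$. For $u=\xi x+\eta z$ with $\xi,\eta\in\QQ_p(t)$ we then have
\[ w(u)=\min(v(\xi),v(\eta)+\sigma). \]
Since $B$ is a direct summand of rank 1 which contains the class of $z$, the class of $u\ne0$ in $\g_{w(u)}$ lies in $B$ if and only if $v(\xi)>v(\eta)+\sigma$.

Let $w'$ be the function belonging to $(z,\sigma+\varepsilon)$, where $\varepsilon:=\frac1{18}$. Then $w'(u)=w(u)+\varepsilon$ if the class of $u$ lies in $B$, and $w'(u)=w(u)$ otherwise. We check \eqref{eq:adm} for $w'$. If \eqref{eq:adm} is strict for $w$, then its two sides differ by at least $\frac16=3\varepsilon$, which suffices. If it is an equality, then the classes of $u$ and $u'$ have a non-zero bracket. By Lemma~\ref{lem:reduction} neither of them lies in $B$, whereas the class of $[u,u']$ does. So both sides increase by $\varepsilon$. Thus $(z,\sigma+\varepsilon)$ is admissible.

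For fixed $u,u'$ with $[u,u']\ne0$, let the second entry $\tau$ of the pair vary in $[\sigma,\sigma+\frac16]$. The difference of the two sides of \eqref{eq:adm} is a function $N-i\tau$ with $N\in\ZZ$ and $i\in\{0,1,2,3\}$. It can change sign only at points of $\frac16\ZZ$. Hence $(z,\sigma+\frac16)$ is admissible as well.

Starting from $\sigma=0$, we reach an admissible pair with $4\sigma\ge k$. A bracket $u$ of six elements of $L$ then satisfies $w(u)\ge5\sigma$, and hence $v(u)\ge4\sigma\ge k$.
\end{proof}

\section{The class of a powerful subsystem}

Let $a$ be as in Proposition~\ref{prop:powerful}, and put $P:=S_a$ and $P_i:=S_{a+i}$. By that proposition, $P$ is the union of the finite powerful $p$-groups $P\cap X_{n,m}$.

We need the following facts about a finite powerful $p$-group $G$. The group $G^{p^i}$ is generated by the $p^i$-th powers of any generating set, and taking $p$-th powers is a homomorphism $G^{p^i}/G^{p^{i+1}}\to G^{p^{i+1}}/G^{p^{i+2}}$ \cite[Chapter 2]{DDMS}. If $M$ and $N$ are powerfully embedded in $G$, then so are $M^p$ and $[M,N]$ \cite{LM87}, and $[M^{p^i},N^{p^j}]=[M,N]^{p^{i+j}}$ \cite[Lemma 3.1]{Sha93}. These facts carry over to $P$. In particular,
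\begin{equation}\label{eq:P}
P_i=P^{p^i}\qquad\text{and}\qquad[P_i,P_j]\le P_{i+j+2}.
\end{equation}
Let $p^{m_n}$ be the order of $x_n:=c_n^{p^a}$, so that $m_0\ge m_1$.

\begin{lemma}\label{lem:band}
Let $0\le s\le f$ be integers such that neither $m_0$ nor $m_1$ lies strictly between $s$ and $7f$. Then $[P_j,{}_6P]\le P_{j+f+2}$ for all $j\ge s$.
\end{lemma}

\begin{proof}
We may assume $f>0$ and $P_s\ne1$. Put $q:=p^f$ and $G_i:=P_{if}/P_{(i+1)f}$. By \eqref{eq:P}, $\bigoplus_{i\ge1}G_i$ is a graded Lie ring. For $1\le i\le6$, the group $G_i$ is a free $\ZZ/q\ZZ$-module, and the classes of the $x_n^{q^i}$ with $m_n\ge7f$ form a basis.

Let $u,u'\in P_{if}$ and $y\in P_{jf}$ with $i,j\ge1$. We apply the Hall--Petrescu formula to $(uu')^q$ and to $[u^q,y]=u^{-q}(u[u,y])^q$. Using \eqref{eq:P} and $v_p\binom qr\ge f-r+1$, we obtain
\[ (uu')^q\equiv u^qu'^q\mod P_{(i+2)f},\qquad[u^q,y]\equiv[u,y]^q\mod P_{(i+j+2)f}. \]
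So taking $q$-th powers gives isomorphisms $G_1\to G_2\to\dots\to G_6$ which are compatible with the bracket. If we identify $G_2$ with $G_1$ in this way, then $G_1$ becomes a Lie $\ZZ$-system over $\ZZ/q\ZZ$. (If only even $n$ occur in the basis, we renumber them and use $t^2$.)

Theorem~\ref{thm:lie} now gives $\gamma_6(P_f)\le P_{7f}$. Hence
\[ [P_s,{}_5P]^{p^{6f-s}}=\gamma_6(P)^{p^{6f}}=\gamma_6(P_f)\le P_{7f}. \]
By hypothesis, the power map $P_i/P_{i+1}\to P_{i+1}/P_{i+2}$ is injective for $s\le i\le7f-2$. Therefore $[P_s,{}_5P]\le P_{s+f}$. Taking $p^{j-s}$-th powers and one more commutator with $P$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:294}
The group $P$ has class at most $294$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:band} with $s=0$ and $f=\lfloor m_1/7\rfloor$. As $f+2>m_1/7$, we get $[P,{}_{42i}P]\le P_{im_1}$ for all $i$. If $m_0\le7m_1$, take $i=7$. Otherwise the lemma also applies with $s=m_1$ and $f=\lfloor m_0/7\rfloor$. This gives $[P_{m_1},{}_{42}P]\le P_{m_0}=1$, so the class is at most 84.
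\end{proof}

\section{Bounded nilpotency class}\label{sec:final}

Let $a$ and $h$ be as in Proposition~\ref{prop:powerful}, and put $K:=N_{a+h}$. Then $K\unlhd X$ and $S_{a+h}\le K\le S_a$. So $K$ has class at most $r:=294$. It remains to control the action of $X$ on $A:=K/K'$, which we write additively.

\begin{lemma}\label{lem:hensel}
There is a bounded $b$ such that $X$ acts trivially on $p^{b+e}A$.
\end{lemma}

\begin{proof}
It suffices to consider an element $g\in U_n$. We have $g^q\in K$ for $q:=p^{a+h+d}$. Put $\chi:=(\tau^q-1)/(\tau-1)\in\ZZ[\tau]$ and $u:=2r(a+h+d)$. As $q=\chi(1)$ lies in the ideal $(\tau-1,\chi)$ and $p^u=q^{2r}$, there is $\varphi\in\ZZ[\tau]$ such that $(\tau-1)^r$ divides $\varphi$ and $\chi^r$ divides $p^u-\varphi$. Consequently,
\begin{equation}\label{eq:phi}
(g-1)\varphi(g)=p^u(g-1)\quad\text{on }A.
\end{equation}

Put $f:=2u+3h+1$. We can choose $j\ge e+f+2h+a$, with $j-e$ bounded, such that neither $k_0$ nor $k_1$ lies strictly between $j-h$ and $j+f$. By \eqref{eq:P}, the group $S_{j-h}/S_{j+f}$ is abelian. We identify it with $F/p^{f+h}F$, where $F$ is a free abelian group whose basis vectors $y_m$ correspond to the non-trivial elements $c_m^{p^{j-h}}$. Let $M_1$ and $M_2$ be the preimages of $N_j$ and $N_{j+f}$ in $F$. By Proposition~\ref{prop:powerful},
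\[ p^hF\subseteq M_1\subseteq F\qquad\text{and}\qquad M_2\subseteq p^fF. \]
The element $g$ acts on $M_1/M_2=N_j/N_{j+f}$. As $N_j\le K$, we have $(g^q-1)^r=0$ on this module, and hence $\varphi(g)^2=p^u\varphi(g)$.

Define an endomorphism $E$ of $F$ by choosing for $Ey_m\in M_1$ a representative of $\varphi(g)(p^hy_m+M_2)$. Since $\tau-1$ divides $\varphi$, axiom (ZS2) allows us to choose $Ey_m$ in the span of the $y_i$ with $i$ strictly between $n$ and $m$. For $m=n$ this means $Ey_n=0$, which is possible because $j\ge e$. So $E$ is locally nilpotent. For every $y\in F$, the element $Ey$ represents $\varphi(g)(p^hy+M_2)$. Applying this to $Ey$ in place of $y$ gives
\[ E^2\equiv p^{h+u}E\pmod{p^f}. \]
Put $\varepsilon:=p^{-h-u}E$ and $\eta:=\varepsilon-\varepsilon^2$. Then $\eta F\subseteq p^{f-2h-2u}F\subseteq F$. The power series $\tau-\tau^2$ has a compositional inverse in $\tau\ZZ[[\tau]]$, and $\varepsilon$ is locally nilpotent. So $\varepsilon$ is obtained by substituting $\eta$ into this inverse. Hence $\varepsilon F\subseteq p^{f-2h-2u}F$, that is,
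\[ EF\subseteq p^{f-h-u}F=p^{u+2h+1}F. \]

For $i\ge a+h$ let $\bar S_i$ be the image of $S_i$ in $A$. We have shown that $\varphi(g)\bar S_j\subseteq\bar S_{j+h+u+1}$. From $S_{a+h}\le K\le S_a$ and \eqref{eq:P} we get $p^{i-a}A\subseteq\bar S_i\subseteq p^{i-a-h}A$. Therefore
\[ p^{j-a}\varphi(g)A\subseteq p^{j-a+u+1}A. \]
Apply $g-1$ and use \eqref{eq:phi}. We see that $Q:=p^{j-a+u}(g-1)A$ satisfies $Q\subseteq pQ$. As $A$ has finite exponent, $Q=0$. So $b:=j-e-a+u$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m:=2(a+2h+d)+1$. By \eqref{eq:colength} and Corollary~\ref{cor:lcs} we have $\gamma_m(X)\lesssim N_{a+2h}\le S_{a+h}$. Lemma~\ref{lem:sat} gives $\gamma_m(X)\le S_{a+h}\le K$. This proves (i) for any $c(d)\ge m$.

Let $n$ be the class of $X$, which is finite by Proposition~\ref{prop:nilp}, and put $s:=\max(m,\lfloor n/2\rfloor+1)$. Then $Y:=\gamma_s(X)$ is an abelian normal subgroup contained in $K$. By Lemma~\ref{lem:hensel}, the operators $p^{b+e}(g-1)$, $g\in X$, annihilate $A$. So they annihilate the tensor powers of $A$, and hence the groups $\gamma_i(K)/\gamma_{i+1}(K)$. Filtering $Y$ by the subgroups $Y\cap\gamma_i(K)$, we see that the exponent of $\gamma_{s+r}(X)=[Y,{}_rX]$ divides $p^{r(b+e)}$. A subgroup of a root group with this exponent meets the cyclic subgroup $C_i$ in at most $p^{r(b+e)}$ elements. Thus
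\[ \ell(\gamma_{s+r}(X))\le2r(b+e)+2d. \]
Corollary~\ref{cor:lcs} now gives $n<s+r+2r(b+e)+2d$. Since $s\le m+n/2$, we conclude that
\[ n<2m+2r+4r(b+e)+4d. \]
As $m$, $r$ and $b$ are bounded, this proves (ii).
\end{proof}

\begin{remark}\label{rem:five}
Suppose that all root groups of a $\ZZ$-system $X$ are cyclic of the same order $p^k$, and that $p>c(0)$. Then the class of $X$ is less than $p$, so the Lazard correspondence turns $X$ into a Lie ring of the same class. The subgroups $X_{n,m}$ become subrings, and as additive groups they are the direct sums $U_n\oplus\dots\oplus U_m$. So this Lie ring is a Lie $\ZZ$-system, and $X$ has class at most 5 by Theorem~\ref{thm:lie}.
\end{remark}

\end{document}
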